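\documentclass{article}
\usepackage{amssymb, amsmath, amsthm, fullpage}
\def\ol{\overline}
\def\cp{\mathbin{\square}}
\def\ZZ{\mathbb{Z}}
\begin{document}

\title{\bf Equitable chromatic number of Cartesian products:\\ a proof of the Lin--Chang conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{0.9\hsize}
{\small {\bf Abstract.}\ \ The {\it equitable chromatic number} $\chi_=(G)$ is the least number of colors in a proper coloring of $G$ whose class sizes differ by at most one. Let $G\cp H$ be the Cartesian product of graphs with chromatic numbers $p\ge q\ge 2$. We prove that $\chi_=(G\cp H)\le\min\{pq,\,2(p+q-1)\}$. This settles a conjecture of Lin and Chang from 2012. For $p\ge 10^5$ we obtain the sharp bound $2p-2$. If in addition $H$ has at least $p^{2/3}$ vertices, then $G\cp H$ is equitably $k$-colorable for every $k\ge p+40p^{2/3}$.}
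\end{center}

\section{Introduction}

All graphs below are finite and have no loops or multiple edges. We write $\chi(G)$ for the chromatic number of $G$ and $G[X]$ for the subgraph induced by $X$. A vertex set is called bipartite, or $d$-colorable, if it induces a graph with that property. The complete graph and the edgeless graph on $a$ vertices are $K_a$ and $\ol K_a$. The complete $r$-partite graph with parts of size $a$ is $K_{r(a)}$, and $\vee$ stands for the join. The {\it Cartesian product} $G\cp H$ has vertex set $V(G)\times V(H)$, and $(x,y)$ is adjacent to $(x',y')$ if $x=x'$ and $yy'\in E(H)$, or $y=y'$ and $xx'\in E(G)$.

A partition is {\it equitable} if the sizes of its parts differ by at most one. An {\it equitable $k$-coloring} is an equitable partition of the vertex set into $k$ independent sets. The least $k$ for which $G$ has one is the {\it equitable chromatic number} $\chi_=(G)$, introduced by Meyer \cite{Me}. An equitably $k$-colorable graph need not be equitably $(k+1)$-colorable. The {\it equitable chromatic threshold} $\chi_=^*(G)$ is the least $k_0$ such that $G$ is equitably $k$-colorable for all $k\ge k_0$.

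Hajnal and Szemer\'edi \cite{HS} proved that $\chi_=^*(G)$ exceeds the maximum degree by at most one. On the other hand, stars show that $\chi_=(G)$ is not bounded by any function of $\chi(G)$. We show that for Cartesian products the two parameters are always close.

The ordinary chromatic number of a product was found by Sabidussi in 1957.

\medskip
{\bf Theorem 1.1.} \cite{Sa}\ \ {\it $\chi(G\cp H)=\max\{\chi(G),\chi(H)\}$.}
\medskip

Chen, Lih and Yan proved an equitable counterpart, which needs equitable colorings of both factors.

\medskip
{\bf Theorem 1.2.} \cite{CLY}\ \ {\it If $G$ and $H$ are equitably $k$-colorable, then so is $G\cp H$.}
\medskip

In 2012, Lin and Chang \cite{LC} studied products of paths, cycles, stars and complete bipartite graphs. They showed that a product of two complete bipartite graphs is equitably $4$-colorable, however unbalanced the factors are. They conjectured a bound that depends only on the ordinary chromatic numbers.

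\medskip
{\bf Conjecture 1.3.} \cite{LC}\ \ {\it If $G$ and $H$ are connected graphs with at least two vertices each, then $\chi_=(G\cp H)\le\chi(G)\chi(H)$.}
\medskip

One-vertex factors have to be excluded, since $G\cp K_1=G$. Yan, Lin and Wang confirmed the conjecture when one factor is a balanced complete multipartite graph.

\medskip
{\bf Theorem 1.4.} \cite{YLW}\ \ {\it If $\chi(G)\ge2$, $r\ge 2$ and $a\ge1$, then $\chi_=(G\cp K_{r(a)})\le r\left\lceil\frac{\chi(G)-1}{r-1}\right\rceil$.}
\medskip

We prove Conjecture 1.3 in full. Connectivity is not needed, and the bound can be made linear.

\medskip
{\bf Theorem 1.5.}\ \ {\it If $\chi(G)=p$, $\chi(H)=q$ and $p\ge q\ge2$, then
$$\chi_=(G\cp H)\le\min\{pq,\ 2(p+q-1)\}.$$}

Our second theorem bounds the threshold and gives sharp estimates for large $p$.

\medskip
{\bf Theorem 1.6.}\ \ {\it Let $p=\chi(G)\ge\chi(H)\ge2$ and $n=|V(H)|$.

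1.\ $\chi_=^*(G\cp H)\le 42p$.

2.\ If $p\ge10^5$ and $n\ge p^{2/3}$, then $\chi_=^*(G\cp H)\le\lceil p+40p^{2/3}\rceil$.

3.\ If $p\ge 10^5$, then $\chi_=(G\cp H)\le\min\left\{2p-2,\ \frac{n}{n-1}\,p+41p^{2/3}\right\}$.}
\medskip

Part 2 says that Theorem 1.1 holds asymptotically for equitable colorings, provided that $H$ is not too small. In Part 3, the bound $2p-2$ is attained, and the coefficient $\frac n{n-1}$ is best possible for every $n$. Equitable colorings of other graph products are treated in \cite{CLY,Fu}.

Section 2 contains the examples for sharpness and some lemmas on partitions. Theorems 1.5 and 1.6 are proved in Sections 3 and 4, and Section 5 poses two problems.

\section{Preliminaries}

Throughout, $m=|V(G)|$ and $n=|V(H)|$. The plan is to cut each factor into sets of nearly equal size and small chromatic number. This cuts the product into blocks, and we balance the colors within families of pairwise nonadjacent blocks.

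We begin with the lower bounds. Let $G_a=K_{p-1}\vee\ol K_a$, so that $\chi(G_a)=p$.

\medskip
{\bf Claim 2.1.}\ \ {\it Let $p\ge2$, and let $a$ be sufficiently large in terms of $p$.

(a) $\chi_=(G_a\cp H)\ge\frac{n}{n-1}(p-1)$ for every graph $H$ on $n\ge2$ vertices. In particular, $\chi_=(G_a\cp K_2)\ge2p-2$.

(b) $\chi_=(G_a\cp G_a)\ge p-1+\sqrt p$.}

{\bf Proof of Claim 2.1.}\ \ Let $A$ be the vertex set of $\ol K_a$. Consider an equitable $k$-coloring of the product, and put $r=k-p+1$. Then $k\ge p$, and in each copy of the factor $G_a$ at most $r$ colors appear on the copy of $A$.

(a) Suppose $k<\frac n{n-1}(p-1)$. Then $k<2p$ and $nr<k$. So some color does not appear on $A\times V(H)$, and it is used at most $(p-1)n$ times. But if $a\ge 2p^2$, then every color is used at least $\lfloor an/k\rfloor\ge pn$ times, a contradiction.

(b) Suppose $k<p-1+\sqrt p$. Then $r^2\le p-1\le k-1$. Let color $c$ appear in $x_c$ rows and $y_c$ columns of $A\times A$. Since $\sum_c(x_c+y_c)\le2ar$, some $c$ satisfies $x_cy_c\le(ar/k)^2\le a^2/k-a^2/k^2$. At most $2p(a+p)$ vertices lie outside $A\times A$. Hence for large $a$ the color $c$ is used fewer than $a^2/k-1$ times, a contradiction.\ $\Box$
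\medskip

The next lemma is an integer form of the idea behind Walker's alias method \cite{Wa}.

\medskip
{\bf Lemma 2.2.}\ \ {\it Let $L\ge1$, $d\ge2$ and $\chi(G)\le L(d-1)+1$. Then $V(G)$ has an equitable partition into $L$ sets, each of which is $d$-colorable.}

{\bf Proof.}\ \ We use induction on $L$. The case $L=1$ is trivial, so let $L\ge2$. Put $\ell=L(d-1)+1$ and $u=\lfloor m/L\rfloor$. Take a proper $\ell$-coloring of $G$ with class sizes $0\le a_1\le\dots\le a_\ell$. Since $L(d-1)\le\ell\le Ld$, the $d-1$ smallest sizes sum to at most $u$, and the $d$ largest sum to at least $u$.

Let $i$ be the least index with $a_i+\dots+a_{i+d-1}\ge u$. Then $a_i+\dots+a_{i+d-2}\le u$. So the classes $i,\dots,i+d-2$, together with a subset of class $i+d-1$, form a $d$-colorable set $X$ of size $u$. We have $\chi(G-X)\le(L-1)(d-1)+1$ and $(L-1)u\le m-u\le(L-1)(u+1)$. By induction, $G-X$ splits into $L-1$ further $d$-colorable sets of size $u$ or $u+1$.\ $\Box$

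\medskip
{\bf Lemma 2.3.}\ \ {\it Let $p\ge2$, $\chi(G)\le p$ and $L\ge p-1$. Let $u_1,\dots,u_L$ be nonnegative integers with sum $m$ that differ by at most one, and let $S$ be any set of $L-p+1$ indices. Then $V(G)$ has a partition into bipartite sets $X_1,\dots,X_L$ such that $|X_i|=u_i$ for all $i$, and $X_i$ is independent for all $i\in S$.}

{\bf Proof.}\ \ For $L=p-1$ this is Lemma 2.2 with $d=2$. If $L\ge p$, choose $i\in S$. The graph $G$ has an independent set of size $\lceil m/p\rceil\ge\lceil m/L\rceil\ge u_i$. Take $X_i$ inside this set, and apply induction to $G-X_i$.\ $\Box$
\medskip

When one factor is small, we use the case $a=1$ of Theorem 1.4. We include its short proof.

\medskip
{\bf Lemma 2.4.}\ \ {\it If $\chi(G)=p\ge2$ and $n\ge2$, then $\chi_=(G\cp H)\le n\left\lceil\frac{p-1}{n-1}\right\rceil\le\max\{n,\,2p-2\}$.}

{\bf Proof.}\ \ Let $L=\lceil\frac{p-1}{n-1}\rceil$. By Lemma 2.2, $V(G)$ has an equitable partition $X_1,\dots,X_L$ with proper colorings $f_i:X_i\to\ZZ_n$. Identify $V(H)$ with $\ZZ_n$. For $x\in X_i$, give $(x,y)$ the color $(i,f_i(x)+y)$. This coloring is proper, and it uses each color $(i,c)$ exactly $|X_i|$ times. This proves the first inequality.

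If $L=1$, then $nL=n$. If $L\ge2$, then $nL\le2(L-1)(n-1)+2\le2(p-2)+2$.\ $\Box$
\medskip

A {\it block} is a set $X\times Y$ with $X\subseteq V(G)$ and $Y\subseteq V(H)$. It induces $G[X]\cp H[Y]$, so by Theorem 1.1 it is $d$-colorable whenever $X$ and $Y$ are. In particular, a product of independent sets is independent.

The {\it imbalance} $\iota$ of a bipartite graph or vertex set is the minimum of $\big||P|-|Q|\big|$ over its partitions into two independent sets $P$ and $Q$. We use four simple facts.

\begin{itemize}
\item[(F1)] If $X\cap X'=\emptyset$ and $Y\cap Y'=\emptyset$, then no edge joins $X\times Y$ to $X'\times Y'$.
\item[(F2)] If $X$ and $Y$ are bipartite, then $\iota(X\times Y)\le\iota(X)\iota(Y)$.
\item[(F3)] If $X$ is independent, then $\iota(X)\le1$, and $\iota(X)=0$ when $|X|$ is even.
\item[(F4)] If $X$ is bipartite, $u\ge1$ and $|X|\le u+1$, then $\iota(X)\le u$.
\end{itemize}

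For (F2), take optimal colorings $f,g$ of $X,Y$ with colors $\pm1$, and color $(x,y)$ with $f(x)g(y)$. For (F4), either (F3) applies, or $X$ spans an edge and then $\iota(X)\le|X|-2$.

The last two lemmas give equitable colorings of disjoint unions.

\medskip
{\bf Lemma 2.5.}\ \ {\it Let $F$ be the disjoint union of at least $w$ isolated vertices and any number of bipartite graphs of imbalance at most $w$. Then $F$ is equitably $2$-colorable.}

{\bf Proof.}\ \ Add the bipartite graphs one at a time. Each time, put the larger side of an optimal bipartition into the currently smaller class. The two class sizes never differ by more than $w$. Then add the isolated vertices one at a time to the currently smaller class.\ $\Box$

\medskip
{\bf Lemma 2.6.}\ \ {\it Let an $N$-vertex graph $F$ be the disjoint union of bipartite graphs $F_1,F_2,F_3$, one of which may have no vertices. If each $F_i$ has at most $2N/3$ vertices and imbalance at most $N/3$, then $F$ is equitably $3$-colorable.}

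{\bf Proof.}\ \ We may assume that $F_2$ has the fewest vertices. Take optimal bipartitions $(P_i,Q_i)$ with $|P_1|\le|Q_1|$ and $|P_3|\ge|Q_3|$. Then $|P_1\cup P_3|$ and $|Q_1\cup Q_3|$ differ by at most $N/3$. Hence we can name the sides of $F_2$ so that the independent sets $P=P_1\cup P_2\cup P_3$ and $Q=Q_1\cup Q_2\cup Q_3$ differ in size by at most $N/3$. Thus
$$|P|,|Q|\ge\lceil N/3\rceil\qquad\mbox{and}\qquad|P_1|,|Q_3|\le\lfloor N/3\rfloor.$$

List the vertices in the order $P_1,P_2,P_3,Q_1,Q_2,Q_3$. Cut the list equitably into three intervals, the middle one of length $\lfloor N/3\rfloor$. The first interval contains $P_1$ and lies in $P$. The last one contains $Q_3$ and lies in $Q$. So both are independent, and an edge inside the middle interval must join $P_2$ to $Q_2$. In that case the middle interval properly contains $P_3\cup Q_1$. This is impossible, since $|P_3\cup Q_1|\ge(N-|V(F_2)|)/2\ge N/3$.\ $\Box$

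\section{Proof of Theorem 1.5}

Let $K=\min\{pq,\,2(p+q-1)\}$. Then $K\ge2p$. If $m\le K$ or $n\le K$, we are done by Lemma 2.4, applied with the factors in the appropriate order. So we assume
\begin{equation}\label{big}
m>K\qquad\mbox{and}\qquad n>K.
\end{equation}
Since $pq-2(p+q-1)=(p-2)(q-2)-2$, we have $K=2(p+q-1)$ unless $q=2$ or $p=q=3$. We first describe a partition of the product, and then treat these three possibilities in turn.

\subsection{Diagonals and their basic properties}

Let $2\le L\le\min\{m,n\}$. Write $m=Lu+\rho$ with $0\le\rho<L$, and put $v=\lfloor n/L\rfloor$. Then $u,v\ge1$. Choose a set $I$ of $\rho$ consecutive elements of $\ZZ_L$ and an integer $h$. Both choices are arbitrary unless we specify them. For $i,j\in\ZZ_L$, let
$$u_i=\begin{cases}u+1,&\mbox{if }i\in I,\\ u,&\mbox{if }i\notin I,\end{cases}
\qquad\quad
v_j=\left\lfloor\frac{(j+h+1)n}{L}\right\rfloor-\left\lfloor\frac{(j+h)n}{L}\right\rfloor.$$
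The number $v_j$ depends only on $j$ modulo $L$, and it equals $v$ or $v+1$. Also $\sum u_i=m$ and $\sum v_j=n$.

Suppose that $V(G)$ and $V(H)$ are partitioned into bipartite sets $X_i$ and $Y_j$ with $|X_i|=u_i$ and $|Y_j|=v_j$. Then $V(G\cp H)$ is partitioned into the {\it diagonals}
$$D_t=\bigcup_{i\in\ZZ_L}X_i\times Y_{t-i}\qquad(t\in\ZZ_L).$$
By (F1), no edge joins two blocks of the same diagonal.

\medskip
{\bf Claim 3.1.}\ \ {\it (a) The partition into diagonals is equitable.

(b) Every block $X_i\times Y_j$ has at least $uv$ vertices and imbalance at most $uv$.

(c) If $X_i$ and $Y_j$ are independent, then $D_{i+j}$ is equitably $2$-colorable.}

{\bf Proof of Claim 3.1.}\ \ We have $|D_t|=un+\sum_{i\in I}v_{t-i}$. The last sum runs over $\rho$ consecutive indices, so it telescopes to $\lfloor\rho n/L\rfloor$ or $\lceil\rho n/L\rceil$. This proves (a). Part (b) follows from (F2) and (F4). In (c), the vertices of $X_i\times Y_j$ are isolated in $D_{i+j}$, so (b) allows us to apply Lemma 2.5 with $w=uv$.\ $\Box$

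\medskip
{\bf Claim 3.2.}\ \ {\it If a graph has an equitable partition into $L$ equitably $\kappa$-colorable sets, then it is equitably $\kappa L$-colorable.}

{\bf Proof of Claim 3.2.}\ \ Let the sets have sizes $N$ or $N+1$, and color them with disjoint sets of colors. Every class has size at least $\lfloor N/\kappa\rfloor$ and at most $\lceil(N+1)/\kappa\rceil=\lfloor N/\kappa\rfloor+1$.\ $\Box$

\subsection{$K=2(p+q-1)$}

Take $L=p+q-1$. By Lemma 2.3, we can choose the two partitions so that $X_0,\dots,X_{q-1}$ and $Y_0,\dots,Y_{p-1}$ are independent. Every $t\in\{0,\dots,L-1\}$ is a sum $i+j$ with $0\le i\le q-1$ and $0\le j\le p-1$. So by Claim 3.1(c), every diagonal is equitably $2$-colorable. Claims 3.1(a) and 3.2 give an equitable $2L$-coloring.

\subsection{$q=2$}

Here $K=2p$. Partition $V(H)$ into independent sets $B_1,B_2$ with $|B_1|\ge|B_2|\ge1$. Since $|B_1|\ge n/2$, the three cases below cover all possibilities.

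\medskip
{\bf CASE 1.}\ \ {\it $p\ge3$ and $|B_1|\ge2n/p$.} Take $L=p$. Choose $I=\{0,\dots,\rho-1\}$ if $\rho\ge2$, and $I\subseteq\{2\}$ otherwise. Then $u_0=u_1$. The average of $v_1+v_{-1}$ over $h=0,\dots,p-1$ is $2n/p$, so we can choose $h$ with $v_1+v_{-1}\le|B_1|$.

By Lemma 2.3, choose the sets $X_i$ so that $X_0$ is independent. Choose disjoint sets $Y_1,Y_{-1}\subseteq B_1$ of sizes $v_1,v_{-1}$. Then apply Lemma 2.3 to the rest of $H$ to obtain the other $p-2$ sets $Y_j$, all independent except possibly $Y_0$.

By Claim 3.1(c), every $D_t$ with $t\ne0$ is equitably $2$-colorable. If $Y_0\subseteq B_1$, the same holds for $D_0$, and we are done. So let $Y'=Y_0\cap B_1$, and assume that $Y''=Y_0\cap B_2$ is nonempty.

Move $X_0\times Y'$ from $D_0$ to $D_1$, and move $X_1\times Y'$ from $D_1$ to $D_0$. Since $u_0=u_1$, the two sizes do not change. The resulting sets are
\begin{align*}
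D_0'&=(X_0\times Y'')\ \cup\ \big(X_1\times(Y_{-1}\cup Y')\big)\ \cup\bigcup_{i\ne0,1}X_i\times Y_{-i},\\
D_1'&=\big(X_0\times(Y_1\cup Y')\big)\ \cup\ (X_1\times Y'')\ \cup\bigcup_{i\ne0,1}X_i\times Y_{1-i}.
\end{align*}
In each line, the second factors of the blocks are pairwise disjoint nonempty independent sets. By (F1), the first block consists of at least $u$ vertices that are isolated in the union. By (F2)--(F4), every other block has imbalance at most $u$. So $D_0'$ and $D_1'$ are equitably $2$-colorable by Lemma 2.5. Applying Claim 3.2 to $D_0',D_1',D_2,\dots,D_{p-1}$ gives an equitable $2p$-coloring.

\medskip
{\bf CASE 2.}\ \ {\it $p=3$ and $|B_1|<2n/3$.} By \eqref{big}, $m,n\ge7$. Take $L=2$, and choose bipartite sets $X_0,X_1$ by Lemma 2.2. Let $Y_0$ consist of $\lceil|B_1|/2\rceil$ vertices of $B_1$ and $\lfloor|B_2|/2\rfloor$ vertices of $B_2$, and let $Y_1=V(H)\setminus Y_0$. These two sets differ in size by at most one, so their sizes are $v_0,v_1$ for a suitable $h$. Moreover,
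$$\iota(X_i)\le\frac m2\qquad\mbox{and}\qquad\iota(Y_j)\le\frac{|B_1|-|B_2|}{2}+1<\frac n6+1.$$
Consider a diagonal, and let $N$ be its size. Then $N\ge(mn-1)/2$. Since $m(n-6)\ge2$ and $(m-3)(n-3)\ge16$, each of its two blocks $X_i\times Y_j$ satisfies
$$\iota(X_i\times Y_j)\le\frac{mn+6m}{12}\le\frac{mn-1}{6}\le\frac N3,\qquad
|X_i\times Y_j|\le\frac{(m+1)(n+1)}{4}\le\frac{mn-1}{3}\le\frac{2N}3.$$
By Lemma 2.6, both diagonals are equitably $3$-colorable. Claim 3.2 gives an equitable $6$-coloring.

\medskip
{\bf CASE 3.}\ \ {\it $p=2$.} This case is due to Lin and Chang \cite{LC}, and our lemmas give a short proof. Take $L=2$.

Suppose that $m$ is even. Choose $X_0$ independent by Lemma 2.3. The sets $(X_0\times B_1)\cup(X_1\times B_2)$ and $(X_0\times B_2)\cup(X_1\times B_1)$ both have size $un$, and Lemma 2.5 applies to each with $w=u$. The case of even $n$ is symmetric.

If $m$ and $n$ are odd, choose $I$ and $h$ so that $u_0$ and $v_1$ are even. By Lemma 2.3, choose $X_0$ and $Y_1$ independent. Then $D_1$ is equitably $2$-colorable by Claim 3.1(c). So is $D_0$, because its blocks $X_0\times Y_0$ and $X_1\times Y_1$ have imbalance $0$ by (F2) and (F3).

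In each case, Claim 3.2 gives an equitable $4$-coloring.

\subsection{$p=q=3$}

Here $K=9$. Take $L=3$, and choose bipartite sets $X_i$ and $Y_j$ by Lemma 2.2. By \eqref{big}, $u,v\ge3$. Consider a diagonal of size $N$. By Claim 3.1(b), $N\ge3uv$, and each of its blocks has imbalance at most $uv\le N/3$. Each block also has at most $(u+1)(v+1)\le2uv\le2N/3$ vertices. So every diagonal is equitably $3$-colorable by Lemma 2.6, and Claim 3.2 gives an equitable $9$-coloring. This proves Theorem 1.5.\ $\Box$

\section{Proof of Theorem 1.6}

For Parts 1 and 2, we list the vertices of $G\cp H$ so that adjacent vertices are far apart. Such orderings are the subject of the antibandwidth problem \cite{LVW}. We use the following standard observation.

\medskip
{\bf Claim 4.1.}\ \ {\it Suppose that $V(G\cp H)$ can be listed so that at least $\lceil mn/k\rceil-1$ vertices lie strictly between the ends of each edge. Then $G\cp H$ is equitably $k$-colorable.}

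{\bf Proof of Claim 4.1.}\ \ Cut the list equitably into $k$ intervals. Each has at most $\lceil mn/k\rceil$ vertices, so it is independent.\ $\Box$

\medskip
{\em Proof of Part 1.} We use only that both factors are $p$-colorable and have at least two vertices, so we may assume $m\ge n$. Let $k\ge42p$ and $s=\lceil mn/k\rceil-1$. If $s=0$, any list satisfies Claim 4.1. Otherwise $mn>k$, and so $m\ge4$.

Take equitable partitions $X_1,\dots,X_4$ of $V(G)$ and $Y_1,Y_2$ of $V(H)$. Then
$$|X_i\times Y_j|\ge\frac m7\cdot\frac n3\ge2ps\qquad\mbox{for all }i,j.$$
Let $A=(X_1\cup X_2)\times Y_1$ and $B=(X_3\cup X_4)\times Y_2$. No edge joins $A$ to $B$, and $|A|,|B|\ge4ps$.

Since the product is $p$-colorable, any $2ps$ of its vertices include an independent set of size $2s$. Hence we can greedily choose disjoint independent sets $R_1,\dots,R_p\subseteq A$ and $S_1,\dots,S_p\subseteq B$, each of size $2s$. We choose $R_p$ first, inside $X_1\times Y_1$. Partition the rest of $A$ into independent sets $P_1,\dots,P_p$, and the rest of $B$ into independent sets $Q_1,\dots,Q_p$, some of which may be empty. Split each $R_i$ into halves $R_i',R_i''$ and each $S_i$ into halves $S_i',S_i''$. List $A\cup B$ in the order
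$$S_1',P_1,S_1'',R_1',Q_1,R_1'',\quad\dots,\quad S_p',P_p,S_p'',R_p',Q_p,R_p''.$$
Any two of the sets $P_1,R_1,\dots,P_p,R_p$ are separated by a half of some $S_i$. Any two of the sets $S_1,Q_1,\dots,S_p,Q_p$ are separated by a half of some $R_i$. So at least $s$ vertices lie between the ends of every edge in $A\cup B$. The last $s$ vertices of the list lie in $X_1\times Y_1$.

List the two remaining blocks $(X_1\cup X_2)\times Y_2$ and $(X_3\cup X_4)\times Y_1$ in the same way, with the last $s$ vertices in $X_2\times Y_2$. Append the reverse of this list to the first one. By (F1), no edge joins $X_1\times Y_1$ to $X_2\times Y_2$. So the combined list satisfies Claim 4.1.

\medskip
{\em Proof of Part 2.} Put
$$L=\lceil p^{2/3}\rceil,\qquad d=\left\lceil\frac{p-1}{L}\right\rceil+1,\qquad z=\frac{4mn}{L^2}.$$
Then $m\ge p\ge L$ and $n\ge L$. By Lemma 2.2, $V(G)$ and $V(H)$ have equitable partitions into $d$-colorable sets $X_i$ and $Y_j$, indexed by $\ZZ_L$. We have $|X_i|\le2m/L$ and $|Y_j|\le2n/L$. So every block $X_i\times Y_j$ is $d$-colorable and has at most $z$ vertices.

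\medskip
{\bf Claim 4.2.}\ \ {\it For $0\le t,i\le L-1$, the block $X_i\times Y_{i+t}$ can be partitioned into independent sets $P(t,1,i),\dots,P(t,d,i)$, some possibly empty, such that for all $t$, $c$ and every interval $J\subseteq\{0,\dots,L-1\}$,
$$\sum_{i\in J}|P(t,c,i)|\ \ge\ \frac1d\sum_{i\in J}|X_i\times Y_{i+t}|-2z.$$}

{\bf Proof of Claim 4.2.}\ \ Fix $t$, and treat the blocks in the order $i=0,\dots,L-1$. Let $\sigma_c$ be the total size of the sets $P(t,c,i)$ chosen so far. Take a proper $d$-coloring of the next block. Match its classes, in nonincreasing order of size, to the indices $c$, in nondecreasing order of $\sigma_c$.

If two totals differed by at most $z$ before this step, they still do. Indeed, the smaller total receives at least as much as the larger one, and at most $z$ more. So at every stage each $\sigma_c$ is within $z$ of the average of $\sigma_1,\dots,\sigma_d$. The sum over $J$ is the difference of the values of $\sigma_c$ at two stages, which gives the claim.\ $\Box$
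\medskip

Call the sets $P(t,c,i)$ {\it pieces}. Order all pieces, including the empty ones, lexicographically by $(t,c,i)$, and list the vertices piece by piece.

From one piece to the next, the index $i$ increases by $1$ modulo $L$. The index $i+t$ increases by $1$ modulo $L$, except that it increases by $2$ when $t$ changes. Among $L-1$ consecutive pieces, $t$ changes at most once. Hence these pieces have distinct indices $i$ and distinct indices $i+t$ modulo $L$, and by (F1) their union is independent. It follows that at least $L-2$ whole consecutive pieces lie between the ends of every edge.

Consider any $L-2$ consecutive pieces. Their blocks involve all but two of the sets $Y_j$. So the total size of these blocks is at least
$$\left(\frac mL-1\right)\left(n-\frac{4n}L\right)\ge\frac{mn}{L}\left(1-\frac Lp-\frac4L\right).$$
The pieces form at most two runs on which $(t,c)$ is constant. By Claim 4.2, their total size is at least
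$$W:=\frac{mn}{Ld}\left(1-\frac Lp-\frac4L\right)-4z=\frac{mn}{Ld}\left(1-\frac Lp-\frac{16d+4}{L}\right).$$

Write $x=p^{1/3}$. Then $x>46$, $x^2\le L\le x^2+1$ and $d\le x+2$. Hence
$$Ld\le p+2L\le p\left(1+\frac3x\right)\qquad\mbox{and}\qquad
\frac Lp+\frac{16d+4}{L}\le\frac{17}x+\frac{36}{x^2}+\frac1{x^3}\le\frac{18}x.$$
Since $(1-\frac{18}x)(1+\frac{40}x)\ge1+\frac3x$ for $x\ge38$, we obtain
$$W\ge\frac{mn}{p}\cdot\frac{1-18/x}{1+3/x}\ge\frac{mn}{p+40p^{2/3}}.$$
So Claim 4.1 applies for every integer $k\ge p+40p^{2/3}$.

\medskip
{\em Proof of Part 3.} If $n<p^{2/3}$, then Lemma 2.4 gives
$$\chi_=(G\cp H)\le n\left\lceil\frac{p-1}{n-1}\right\rceil\le\min\left\{2p-2,\ \frac n{n-1}\,p+p^{2/3}\right\}.$$
Otherwise Part 2 gives $\chi_=(G\cp H)\le p+41p^{2/3}$. This is at most $2p-2$, because $p^{1/3}>46$.\ $\Box$

\section{Concluding remarks}

1. By Theorem 1.6 and Claim 2.1(a), the maximum of $\chi_=(G\cp H)$ over all pairs with $p=\chi(G)\ge\chi(H)\ge2$ is exactly $2p-2$ when $p\ge10^5$. For smaller $p$, Theorem 1.5 bounds this maximum by $4p-2$. We did not optimize the constants $10^5$ and $42$.

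\medskip
{\bf Problem 5.1.}\ \ {\it Is $\chi_=^*(G\cp H)\le2\max\{\chi(G),\chi(H)\}$ whenever both factors have an edge?}
\medskip

2. Claim 2.1(b) shows that the error term in Part 2 of Theorem 1.6 cannot be smaller than $\sqrt p-1$, however large the factors are.

\medskip
{\bf Problem 5.2.}\ \ {\it Is $\chi_=(G\cp H)\le p+O(\sqrt p)$ for all $p$-colorable graphs $G$ and $H$ with at least $p$ vertices each?}

\end{document}
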